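\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\newcommand{\To}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

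\title{\sffamily Maximally monotone operators with convex domain\\ need not be of type (FPV)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rockafellar's sum theorem has recently been shown to fail in some nonreflexive Banach spaces. It remains true when the first operator has convex domain and is of type (FPV). Borwein and Yao asked whether convexity of the domain already forces type (FPV), as it does for operators with closed domain and for linear relations.

We prove that the answer is negative in every nonreflexive Banach space. Our operator is regular in the sense of Verona and Verona, so regularity does not imply type (FPV) either. On $c_0$ we also give two explicit operators whose domain is a dense linear subspace. The first has a nonmaximal sum with a monotone linear operator of rank one. The second obeys the sum theorem under Rockafellar's constraint qualification, but not under that of Attouch and Br\'ezis.
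\end{abstract}

\section{Introduction}

In what follows, $X$ is a real Banach space, $X^*$ is its dual, and $\scal{\cdot}{\cdot}$ is the pairing between them. For a set-valued operator $A\colon X\To X^*$ we write $\gra A:=\menge{(x,x^*)}{x^*\in Ax}$ and $\dom A:=\menge{x}{Ax\neq\varnothing}$. A pair $(x,x^*)$ is \emph{monotonically related to} a set $M\subseteq X\times X^*$ if
\[
\scal{x-a}{x^*-a^*}\geq0,\quad\forall(a,a^*)\in M.
\]
The operator $A$ is \emph{monotone} if each point of $\gra A$ is monotonically related to $\gra A$, and \emph{maximally monotone} if, in addition, no other point is. A maximally monotone $A$ is \emph{of type (FPV)} \cite{FitzPh,VV5} if maximality can be tested locally: whenever $U\subseteq X$ is open and convex, $U\cap\dom A\neq\varnothing$ and $x\in U$,
\[
(x,x^*)\text{ is monotonically related to }\gra A\cap(U\times X^*)
\ \Longrightarrow\ x^*\in Ax.
\]
It is \emph{regular} \cite{VV1} if, for all $(x,x^*)\in X\times X^*$,
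\[
\dist(x^*,Ax)=\inf\menge{\lambda\geq0}{\scal{x-a}{x^*-a^*}\geq-\lambda\|x-a\|,\ \forall(a,a^*)\in\gra A}.
\]
Operators of type (FPV) are regular \cite[Theorem~2.6]{VV2}.

Our notation is the usual one; see \cite{ph2,Si2} for background. The interior, norm closure and convex hull of $C\subseteq X$ are $\inte C$, $\overline C$ and $\conv C$. The \emph{normal cone} operator is given by $N_C(x):=\menge{x^*}{\sup_{c\in C}\scal{c-x}{x^*}\leq0}$ for $x\in C$, and by $N_C(x):=\varnothing$ otherwise. The open and closed unit balls are $U_X$ and $B_X$, and $\NN:=\{1,2,\ldots\}$. The \emph{Fitzpatrick function} \cite{Fitz88} of a monotone operator $A$ is
\[
F_A(x,x^*):=\sup_{(a,a^*)\in\gra A}\big(\scal{x}{a^*}+\scal{a}{x^*}-\scal{a}{a^*}\big).
\]
It agrees with the pairing on $\gra A$.

The starting point of the subject is the following theorem.

\begin{theorem}[Rockafellar's sum theorem]\label{t:Rock}
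\emph{(See \cite[Theorem~1]{Rock70}.)}
If $X$ is reflexive and $A,B\colon X\To X^*$ are maximally monotone with
\begin{equation}\label{e:CQ}
\dom A\cap\inte\dom B\neq\varnothing,
\end{equation}
then $A+B$ is maximally monotone.
\end{theorem}

Whether reflexivity can be omitted was unknown until 2026, when Yang \cite{Yang} found counterexamples on $c_0$ and on further spaces. Bo\c{t} \cite{Bot} then simplified the construction. His operator fails to be of type (FPV) for a geometric reason: the closure of its domain is not convex.

Convexity of the domain is, in turn, at the centre of the positive results. Borwein and Yao \cite{BY4FV}, extending work of Voisei \cite{Voi2} and Yao \cite{Yao3}, proved that \eqref{e:CQ} suffices in every Banach space if $A$ is of type (FPV) and $\dom A$ is convex. Yao \cite{Yao14} showed more generally that it suffices if $A+N_{\overline{\dom B}}$ is of type (FPV). Type (FPV) is automatic for two classes of maximally monotone operators with convex domain. One consists of the linear relations (see \cite{Si2,BY3}). The other consists of the operators with \emph{closed} convex domain, by Voisei's sum theorem \cite[Theorem~5.10]{Voi1} and Fact~\ref{f:SVV} below. This leads to a question of Borwein and Yao (see the open problems in \cite{BY3,BY2}).
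\begin{quote}
Is a maximally monotone operator of type (FPV) whenever its domain is convex?
\end{quote}
An affirmative answer would restore Theorem~\ref{t:Rock}, in all Banach spaces, for every $A$ with convex domain. To our knowledge, \cite{Yang,Bot} leave this question open.

We show that the answer is negative in \emph{every} nonreflexive space (Theorem~\ref{t:main}). The same operator shows that the converse of \cite[Theorem~2.6]{VV2} fails in every such space. On $c_0$ we go further and make the domain a dense linear subspace (Theorem~\ref{t:linear}).

The proof uses the key idea of \cite[Proposition~3.1]{Yao14}. There, a point which lies in the closure of a domain but not in the domain is treated as follows. A ball around an interior point is contracted towards it, the operator is tested inside the small ball, and monotonicity yields a bound that does not depend on the contraction ratio. In \cite{Yao14} the test points are supplied by type (FPV). Here we build them into the graph. The resulting bound then shows that maximal extension adds no point to a convex domain constructed in advance.

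Section~\ref{s:aux} lists the tools we need. Section~\ref{s:main} contains the main result and the characterizations of reflexivity that follow from it. The examples with linear domain are in Section~\ref{s:linear}.

\section{Auxiliary Results}\label{s:aux}

We begin with five known results on maximality, boundedness and sums.

\begin{fact}[Simons and Verona--Verona]\label{f:SVV}
\emph{(See \cite[Theorem~44.1]{Si2} or \cite{VV1}.)}
A maximally monotone operator $A$ is of type (FPV) provided that $A+N_C$ is maximally monotone for each closed convex set $C$ with $\dom A\cap\inte C\neq\varnothing$.
\end{fact}

\begin{fact}[Voisei]\label{f:Voisei}
\emph{(See \cite[Theorem~3.4 and Corollary~5.6]{Voi1} or \cite[Theorem~24.1(b)]{Si2}.)}
If $A$ and $B$ are maximally monotone, \eqref{e:CQ} holds, and $F_{A+B}\geq\scal{\cdot}{\cdot}$ on $X\times X^*$, then $A+B$ is maximally monotone.
\end{fact}

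\begin{fact}[Rockafellar]\label{f:locbd}
\emph{(See \cite[Theorem~1]{Rock69}.)}
A maximally monotone operator is bounded on some neighbourhood of each interior point of its domain.
\end{fact}

\begin{fact}[Verona--Verona]\label{f:regular}
\emph{(See \cite[Theorem~2.3]{VV2} and \cite{VV1}.)}
A maximally monotone operator $A$ is regular if and only if its sum with the subdifferential of $\lambda\|\cdot-x\|$ is maximally monotone for all $\lambda>0$ and $x\in X$.
\end{fact}

\begin{fact}[Borwein--Yao]\label{f:BY}
\emph{(See \cite[Corollary~4.3]{BY4FV} or \cite{Yao14}.)}
If $A$ is of type (FPV) with convex domain, $B$ is maximally monotone, and \eqref{e:CQ} holds, then $A+B$ is maximally monotone.
\end{fact}

The construction also relies on an extension theorem and on a minimax theorem.

\begin{fact}[Debrunner--Flor]\label{f:DF}
\emph{(See \cite{DF} or \cite{ph2}.)}
Let $W\subseteq X^*$ be nonempty, convex and weak$^*$ compact, and let $M\subseteq X\times W$ be monotone. For each $x\in X$ there is $x^*\in W$ such that $(x,x^*)$ is monotonically related to $M$. Hence, by Zorn's lemma, $M$ has a monotone extension in $X\times W$ with domain $X$.
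\end{fact}

\begin{fact}[Fan]\label{f:Fan}
\emph{(See \cite{Fan}.)}
Let $Z$ be a nonempty compact convex set and $\Omega$ a nonempty convex set. If $g\colon Z\times\Omega\to\RR$ is affine in each variable and continuous in the first, then $\min_Z\sup_\Omega g=\sup_\Omega\min_Z g$.
\end{fact}

Nonreflexivity enters only through the next lemma. It is the standard step in James's construction of triangular systems \cite{James}.

\begin{lemma}\label{l:James}
Let $X$ be nonreflexive. There exist $\xi\in X^{**}$ with $\|\xi\|=1$ and $L\geq1$ such that the following hold.
\begin{enumerate}
\item For each finite-dimensional subspace $F\subseteq X$ there is $f\in X^*$ with $f|_F=0$, $\xi(f)=1$ and $\|f\|\leq L$.
\item For each finite-dimensional subspace $F'\subseteq X^*$ there is $e\in2B_X$ with $\scal{e}{x^*}=\xi(x^*)$ for all $x^*\in F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\xi\in X^{**}\setminus X$ of norm one and set $L:=2/\dist(\xi,X)$. The restriction of $\xi$ to $F^\perp$ has norm $\dist(\xi,F^{\perp\perp})=\dist(\xi,F)\geq2/L$, which gives (i). Item (ii) is Helly's theorem (see \cite{Megg}).
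\end{proof}

\begin{lemma}\label{l:avg}
Let $D\subseteq X$, let $S\colon D\to X^*$ be monotone, and let $\lambda$ be a finitely supported probability measure on $D$. Set
\begin{equation}\label{e:avg}
u:=\sum_b\lambda(b)b,\quad u^*:=\sum_b\lambda(b)Sb,\quad
\Delta:=\sum_b\lambda(b)\scal{b}{Sb}-\scal{u}{u^*}.
\end{equation}
Then
\begin{gather}
\Delta=\tfrac12\sum_{b,b'}\lambda(b)\lambda(b')\scal{b-b'}{Sb-Sb'}\geq0,\label{e:var}\\
\scal{u-b}{u^*}+\Delta\geq\scal{u-b}{Sb},\quad\forall b\in D.\label{e:anchor}
\end{gather}
\end{lemma}

\begin{proof}
Expanding the double sum gives \eqref{e:var}. The difference of the two sides of \eqref{e:anchor} equals $\sum_{b'}\lambda(b')\scal{b'-b}{Sb'-Sb}\geq0$.
\end{proof}

\section{Our main result}\label{s:main}

Most of the work lies in the following proposition. It produces a monotone map on a convex set $D$ which cannot be extended, even locally, to any point of $\overline D\setminus D$. Step~3 of the proof adapts the contraction argument of \cite[Proposition~3.1]{Yao14}.

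\begin{proposition}\label{p:key}
Let $X$ be separable and nonreflexive, let $C\subseteq X$ be closed and convex with $\inte C\neq\varnothing$, and let $z\in X\setminus C$ be nonzero. Let $(Q_n)_{n\in\NN}$ be subsets of $C$, none of which lies in a finite-dimensional subspace. Then there exist a sequence $(p_n)_{n\in\NN}$ and a monotone map $S\colon D\to X^*$, where $D:=\conv\menge{p_n}{n\in\NN}$, with the following properties.
\begin{enumerate}
\item $p_{2n-1}\in Q_n$ and $p_{2n}\in\inte C$ for all $n\in\NN$, and $\overline D=C$.
\item $\scal{b-z}{Sb}\geq0$ for all $b\in D$.
\item If $x\in C$, $x^*\in X^*$, $\varepsilon>0$ and
\begin{equation}\label{e:local}
\scal{x-b}{x^*-Sb}\geq0,\quad\forall b\in D\cap(x+\varepsilon U_X),
\end{equation}
then $x\in D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\xi$ and $L$ from Lemma~\ref{l:James}, and let $(d_n)_{n\in\NN}$ be dense in $X$. By a \emph{task} we mean a quadruple $(c,y,s,m)$ in which $c$ and $y$ are terms of $(d_n)$, $s>0$ is rational, $m\in\NN$, and $c+3sB_X\subseteq\inte C$. Enumerate the tasks as $(c_j,y_j,s_j,m_j)_{j\in\NN}$. Assign to each even $n$ an index $j(n)$ so that every index is assigned infinitely often.

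We write $K_0:=\varnothing$, $K_n:=\conv\{p_1,\ldots,p_n\}$ and $K_n^+:=K_n\cup\{z\}$. During the proof $S$ is also defined at $z$, by $Sz:=0$. Each point $b$ will receive a nonnegative integer $\varrho(b)$, called its \emph{rank}, with $\varrho(z):=0$. We define $p_n$, and $S$ and $\varrho$ on $K_n$, inductively so that:
\begin{itemize}
\item[(a)] $z,p_1,\ldots,p_n$ are linearly independent, $S$ is monotone on $K_n^+$, and $S(K_n^+)$ is a bounded subset of a finite-dimensional subspace;
\item[(b)] $\xi(Sb)=\varrho(b)(1+\|b\|)$ for all $b\in K_n^+$;
\item[(c)] $\inf_{b\in K_n}\scal{b-z}{Sb}>0$.
\end{itemize}
These conditions hold for $n=0$. Assume that they hold for $n-1$.

\medskip
\emph{Step 1: Extension to $K_n$.}
In Step~2 we shall choose $p_n\in C$ and $p_n^*,f_n\in X^*$ such that
\begin{equation}\label{e:vertex}
f_n|_{K_{n-1}^+}=0,\quad\scal{p_n}{f_n}<0,\quad
\scal{p_n-b}{p_n^*-Sb}\geq0\quad\forall b\in K_{n-1}^+.
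\end{equation}
Suppose this has been done. Then $z,p_1,\ldots,p_n$ are linearly independent, and
\[
K_n\setminus K_{n-1}=\menge{u\in K_n}{\scal{u}{f_n}<0}.
\]
Choose $\chi_n\in X^*$ with $\chi_n|_{K_n}=0$ and $\scal{z}{\chi_n}=-1$. By Lemma~\ref{l:James}(i), choose $\phi_n\in X^*$ with
\begin{equation}\label{e:phi}
\phi_n=0\text{ on }K_n^+\cup\{d_1,\ldots,d_n\},\quad\xi(\phi_n)=1,\quad\|\phi_n\|\leq L.
\end{equation}
The closed convex hull $W$ of $S(K_{n-1}^+)\cup\{p_n^*\}$ is compact and finite-dimensional. By Fact~\ref{f:DF}, the set $\gra(S|_{K_{n-1}^+})\cup\{(p_n,p_n^*)\}$ has a monotone extension in $X\times W$ with domain $X$. For $u\in K_n\setminus K_{n-1}$ select a value $u^\flat$ of this extension at $u$, taking $p_n^\flat:=p_n^*$.

Give each $u\in K_n\setminus K_{n-1}$ the rank $\varrho(u):=n$, with one exception: if $n$ is even, then $\varrho(p_n):=j(n)$. For these $u$ define
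\begin{equation}\label{e:S}
Su:=\begin{cases}
p_n^*-f_n+\beta(u)\phi_n,&\text{if $u=p_n$;}\\
u^\flat-f_n+\chi_n+\beta(u)\phi_n,&\text{otherwise,}
\end{cases}
\end{equation}
where $\beta(u)\in\RR$ is the unique number for which (b) holds at $u$. The function $\beta$ is bounded on $K_n\setminus K_{n-1}$, so $S(K_n^+)$ is bounded and finite-dimensional.

Since $\chi_n$ and $\phi_n$ vanish on $K_n$, the map $S$ is monotone on $K_n\setminus K_{n-1}$. Moreover,
\begin{equation}\label{e:strict}
\scal{u-b}{Su-Sb}\geq-\scal{u}{f_n}>0,\quad\forall u\in K_n\setminus K_{n-1},\ \forall b\in K_{n-1}^+.
\end{equation}
This proves (a). If $b=z$ and $u\neq p_n$, the term $\chi_n$ makes the left side of \eqref{e:strict} at least $1$. Hence (c) holds too.

\medskip
\emph{Step 2: Choice of the new vertex.}
There are two cases.

\emph{Case 1}: $n=2l-1$ is odd.
Take $p_n\in Q_l$ outside the span of $K_{n-1}^+$. The Hahn--Banach theorem and Fact~\ref{f:DF} provide $f_n$ and $p_n^*$ satisfying \eqref{e:vertex}.

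\emph{Case 2}: $n$ is even.
Let $(c,y,s,m)$ be the task with index $j(n)$, and set
\[
r:=\frac{s}{2L},\qquad V:=c+rB_X.
\]
Let $F_{n-1}$ be the Fitzpatrick function of $S|_{K_{n-1}^+}$. By (a), the function
\[
\Psi_n(a,a^*):=\scal{y}{a^*}-F_{n-1}(a,a^*),\qquad(a,a^*)\in V\times mB_{X^*},
\]
is bounded. Pick $(a_n,a_n^*)\in V\times mB_{X^*}$ with
\begin{equation}\label{e:near}
\Psi_n(a_n,a_n^*)\geq\sup\Psi_n-s,
\end{equation}
and put $\gamma_n:=F_{n-1}(a_n,a_n^*)$.

By Lemma~\ref{l:James}(i), there is $f_n\in LB_{X^*}$ which vanishes on $K_{n-1}^+\cup\{a_n,d_1,\ldots,d_n\}$ and satisfies $\xi(f_n)=1$. By Lemma~\ref{l:James}(ii), there is $e_n\in2B_X$ which agrees with $\xi$ on $S(K_{n-1}^+)\cup\{f_n,\phi_1,\ldots,\phi_{n-1}\}$. Set
\begin{equation}\label{e:pn}
p_n:=a_n-se_n,\qquad p_n^*:=a_n^*+\frac{\scal{p_n}{a_n^*}-\gamma_n}{s}\,f_n.
\end{equation}
Then $\|p_n-c\|\leq3s$, so $p_n\in\inte C$. Also $\scal{p_n}{f_n}=-s$ and $\scal{p_n}{p_n^*}=\gamma_n$. For $b\in K_{n-1}^+$,
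\[
\scal{p_n-b}{p_n^*-Sb}
=\gamma_n-\big(\scal{a_n}{Sb}+\scal{b}{a_n^*}-\scal{b}{Sb}\big)+s\,\xi(Sb)\geq0
\]
by the definition of $\gamma_n$ and by (b). Thus \eqref{e:vertex} holds.

We record two further properties of this vertex. By \eqref{e:S},
\begin{equation}\label{e:self}
\scal{p_n}{Sp_n}=\gamma_n+s.
\end{equation}
If $l<n$ and $c\in\{d_1,\ldots,d_l\}$, then \eqref{e:phi} gives
\begin{equation}\label{e:drift}
\scal{p_n}{\phi_l}=\scal{a_n-c}{\phi_l}-s\leq rL-s=-\frac s2.
\end{equation}

This completes the induction. The map $S$ is monotone on $D\cup\{z\}$, which gives (ii). For every task, $D$ has a point within $3s$ of $c$. Hence $\overline D=\overline{\inte C}=C$, and (i) holds. To prove (iii), fix $x\in C$, $x^*\in X^*$ and $\varepsilon>0$ satisfying \eqref{e:local}.

\medskip
\emph{Step 3: Approximation of $x$ by averages.}
We claim that there are finitely supported probability measures $\lambda_i$ on $D\cup\{z\}$ whose associated quantities \eqref{e:avg} satisfy
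\begin{equation}\label{e:claim}
u_i\longrightarrow x,\qquad R:=\sup_i\|u_i^*\|<+\infty,\qquad\Delta_i\longrightarrow0.
\end{equation}
Put $b_0:=p_2\in D\cap\inte C$, and take a rational $\rho>0$ with $b_0+5\rho B_X\subseteq C$. Set
\[
M_0:=\|x-b_0\|+4\rho,\qquad M:=M_0\|x^*\|+2\rho+2.
\]
Let $\theta\in\left]0,\tfrac12\right]$ be rational with $\theta M_0<\varepsilon$, and put
\[
x_\theta:=(1-\theta)x+\theta b_0,\qquad s:=\theta\rho,\qquad r:=\frac{s}{2L}.
\]
By convexity, $x_\theta+5sB_X\subseteq C$. Choose a term $c$ of $(d_n)$ with $\|c-x_\theta\|\leq r/4$. Then $c+3sB_X\subseteq\inte C$. By (i), the ball $V:=c+rB_X$ contains a point $b_1\in D$. Next choose an integer $m>\|Sb_1\|$ with
\begin{equation}\label{e:m}
\frac{M\theta+(\|x-b_1\|+r)\|Sb_1\|}{m-\|Sb_1\|}\leq\frac r8.
\end{equation}
Finally choose a term $y$ of $(d_n)$ with $\|x-y\|\leq\min\{r/8,\theta/m\}$. Then $(c,y,s,m)$ is a task. Let $I$ be the infinite set of those even $n$ to which this task is assigned and for which $b_1\in K_{n-1}$.

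For $n\in I$ we have $\gamma_n\geq\scal{z}{a_n^*}\geq-m\|z\|$. On the other hand, \eqref{e:near} gives
\[
\scal{y}{a_n^*}-\gamma_n\geq\Psi_n(b_1,Sb_1)-s=\scal{y-b_1}{Sb_1}-s.
\]
So $(\gamma_n)_{n\in I}$ is bounded. The sequences $(p_n)_{n\in I}$ and $(a_n^*)_{n\in I}$ are bounded as well, and $\varrho(p_n)$ is constant on $I$. By \eqref{e:S} and \eqref{e:pn}, $Sp_n-a_n^*$ is therefore a linear combination of $f_n$ and $\phi_n$ with bounded coefficients. Both functionals lie in $LB_{X^*}$ and vanish at $d_1,\ldots,d_n$. Hence
\[
\scal{x}{Sp_n-a_n^*}\longrightarrow0\quad\text{as $n\to\infty$ in $I$.}
\]
For $n\in I$ we also have $\|x-p_n\|\leq\theta\|x-b_0\|+r/4+3s\leq\theta M_0<\varepsilon$. Thus \eqref{e:local} and \eqref{e:self} yield
\[
\scal{x}{Sp_n}-\gamma_n\leq\scal{x-p_n}{x^*}+s.
\]
Together with \eqref{e:near}, this shows that for all large $n\in I$,
\[
\sup\Psi_n\leq m\|x-y\|+\theta M_0\|x^*\|+2s+|\scal{x}{Sp_n-a_n^*}|<M\theta.
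\]

Fix such an $n$, and let $Z:=\conv\menge{(b,Sb,\scal{b}{Sb})}{b\in K_{n-1}^+}$. By (a), $\overline Z$ is compact, and
\[
\Psi_n(a,a^*)=\min_{(u,u^*,\kappa)\in\overline Z}\big(\scal{y-u}{a^*}-\scal{a}{u^*}+\kappa\big).
\]
By Fact~\ref{f:Fan}, there is a point of $\overline Z$ at which the supremum of the last bracket over $V\times mB_{X^*}$ is less than $M\theta$. This supremum depends continuously on the point, so the point may be taken in $Z$. We obtain a finitely supported probability measure on $K_{n-1}^+$ for which, in the notation \eqref{e:avg},
\begin{equation}\label{e:dual}
m\|y-u\|+\scal{u-a}{u^*}+\Delta\leq M\theta,\quad\forall a\in V.
\end{equation}

First take $a=b_1$ in \eqref{e:dual}. By \eqref{e:anchor},
\[
(m-\|Sb_1\|)\|y-u\|\leq M\theta+\|y-b_1\|\,\|Sb_1\|.
\]
So \eqref{e:m} gives $\|y-u\|\leq r/8$, and hence $\|u-x\|\leq r/4$. It follows that
\[
(1-\theta)u+\theta b_0+\tfrac r2B_X\subseteq V.
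\]
Letting $a$ run through this ball in \eqref{e:dual}, we get
\[
\theta\scal{u-b_0}{u^*}+\tfrac r2\|u^*\|+\Delta\leq M\theta.
\]
Now apply \eqref{e:anchor} at $b_0$ and use $\|u-b_0\|\leq M_0$. This gives
\[
\frac{\theta\rho}{4L}\|u^*\|+(1-\theta)\Delta\leq\theta\big(M+M_0\|Sb_0\|\big).
\]
The constants $\rho$, $M$ and $M_0$ do not depend on $\theta$. Letting $\theta$ tend to $0$ along a sequence proves \eqref{e:claim}.

\medskip
\emph{Step 4: No mass escapes.}
We show that
\begin{equation}\label{e:tight}
\lim_{n\to\infty}\ \limsup_{i\to\infty}\sum_{b\in D\setminus K_n}\lambda_i(b)(1+\|b\|)=0.
\end{equation}
By (b), $\sum_b\lambda_i(b)\varrho(b)(1+\|b\|)=\xi(u_i^*)\leq R$. Therefore
\begin{equation}\label{e:rank}
\sum_{\varrho(b)>J}\lambda_i(b)(1+\|b\|)\leq\frac RJ,\quad\forall i,J\in\NN.
\end{equation}
Let $P_{j,n}:=\menge{p_l}{l>n,\ l\text{ even},\ j(l)=j}$, which is a subset of $c_j+3s_jB_X$. If $n\geq J$, each point of $D\setminus K_n$ of rank at most $J$ belongs to $P_{1,n}\cup\dots\cup P_{J,n}$. In view of \eqref{e:rank}, it is enough to prove that
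\begin{equation}\label{e:Pjn}
\lim_{n\to\infty}\ \limsup_{i\to\infty}\lambda_i(P_{j,n})=0,\quad\forall j\in\NN.
\end{equation}
Fix $j$ and $J\geq j$. Let $n\geq J$ be so large that $c_1,\ldots,c_J\in\{d_1,\ldots,d_n\}$. The functional $\phi_n$ vanishes on $K_n^+$. By \eqref{e:drift}, it is negative on $P_{1,n}\cup\dots\cup P_{J,n}$ and at most $-s_j/2$ on $P_{j,n}$. All remaining points have rank greater than $J$. Hence \eqref{e:rank} gives
\[
\scal{u_i}{\phi_n}\leq-\frac{s_j}2\lambda_i(P_{j,n})+\frac{LR}J,
\]
and so
\[
\limsup_{i\to\infty}\lambda_i(P_{j,n})\leq\frac2{s_j}\Big(\frac{LR}J-\scal{x}{\phi_n}\Big).
\]
By \eqref{e:phi}, $\scal{x}{\phi_n}\longrightarrow0$. Letting first $n\to\infty$ and then $J\to\infty$, we obtain \eqref{e:Pjn}, and with it \eqref{e:tight}.

\medskip
\emph{Step 5: The point $x$ lies in $D$.}
By \eqref{e:var}, (c) and $\Delta_i\longrightarrow0$, we have $\lambda_i(z)\lambda_i(K_n)\longrightarrow0$ for every $n$. Suppose that $\lambda_i(z)$ stays away from $0$ along a subsequence. Along it, $\lambda_i(K_n)\longrightarrow0$ for every $n$, so \eqref{e:tight} forces $u_i\longrightarrow z$. This is impossible, since $x\in C$ and $z\notin C$. Thus $\lambda_i(z)\longrightarrow0$. By \eqref{e:tight}, there is then $N\in\NN$ such that $\lambda_i(K_N)\geq\frac12$ for all large $i$.

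For $n>N$ and $\eta>0$ let $K_{n,\eta}:=\menge{b\in K_n}{\dist(b,K_N)\geq\eta}$. We claim that
\begin{equation}\label{e:gap}
\inf\menge{\scal{b'-b}{Sb'-Sb}}{b\in K_N,\ b'\in K_{n,\eta}}>0.
\end{equation}
Suppose not. By (a), there are $v_l\in K_N$ and $v_l'\in K_{n,\eta}$ such that $(v_l,Sv_l)\longrightarrow(v,v^*)$ and $(v_l',Sv_l')\longrightarrow(v',v'^*)$ in norm, with $\scal{v'-v}{v'^*-v^*}=0$. Since $v'\in K_n\setminus K_N$, we have $v'\in K_\nu\setminus K_{\nu-1}$ for some $\nu>N$. The midpoint $w:=\frac12(v+v')$ lies in $K_\nu$, and $\scal{w}{f_\nu}=\frac12\scal{v'}{f_\nu}<0$. By \eqref{e:strict} and monotonicity,
\[
\scal{w-v_l}{Sw-Sv_l}+\scal{v_l'-w}{Sv_l'-Sw}\geq-\scal{w}{f_\nu}>0.
\]
The left side tends to $\frac12\scal{v'-v}{v'^*-v^*}=0$. This contradiction proves \eqref{e:gap}.

From \eqref{e:var}, \eqref{e:gap} and $\lambda_i(K_N)\geq\frac12$ we get $\lambda_i(K_{n,\eta})\longrightarrow0$. The function $\dist(\cdot,K_N)$ is convex and is bounded above by $(1+\|p_1\|)(1+\|\cdot\|)$. Therefore
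\begin{align*}
\dist(x,K_N)&\leq\limsup_{i\to\infty}\sum_b\lambda_i(b)\dist(b,K_N)\\
&\leq\eta+(1+\|p_1\|)\limsup_{i\to\infty}\sum_{b\in D\setminus K_n}\lambda_i(b)(1+\|b\|).
\end{align*}
Let $n\to\infty$ and $\eta\to0$. By \eqref{e:tight}, $x\in K_N\subseteq D$.
\end{proof}

We can now answer the question of Borwein and Yao.

\begin{theorem}[Main result]\label{t:main}
Let $X$ be a nonreflexive Banach space. Then there exists a maximally monotone operator $A\colon X\To X^*$ with the following properties.
\begin{enumerate}
\item $\dom A$ is convex.
\item $A$ is not of type (FPV). Moreover, there is a closed half-space $H$ such that $\dom A\cap\inte H\neq\varnothing$ and $A+N_H$ is not maximally monotone.
\item $A+B$ is maximally monotone for every maximally monotone $B$ with $\dom B=X$. In particular, $A$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Eberlein--\v{S}mulian theorem, $X$ has a separable nonreflexive closed subspace $X_1$. Take $h,k\in X^*$ whose restrictions to $X_1$ are linearly independent. Let $(t_n)_{n\in\NN}$ enumerate the positive rationals, and set
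\begin{align*}
C&:=\menge{x\in X_1}{h(x)\geq(\max\{k(x),0\})^2}\\
&\phantom{:}=\menge{x\in X_1}{2t_nk(x)-h(x)\leq t_n^2,\ \forall n\in\NN},\\
Q_n&:=\menge{x\in X_1}{k(x)=t_n,\ h(x)=t_n^2}.
\end{align*}
Choose $z\in X_1$ with $k(z)=-2$ and $h(z)=-1$. Apply Proposition~\ref{p:key} in $X_1$ to obtain $(p_n)$, $D$ and $S$, and extend each functional $Sb$ to an element of $X^*$. The functional $h$ is positive on each $Q_n$ and on the interior of $C$ in $X_1$. Hence
\begin{equation}\label{e:hpos}
h>0\quad\text{on $D$.}
\end{equation}

We need two observations. First,
\begin{equation}\label{e:outside}
\forall x\in X\setminus C\quad\exists\,b\in D\quad\exists\,n^*\in N_C(b):\quad\scal{x-b}{n^*}>0.
\end{equation}
If $x\notin X_1$, take any $b\in D$ and a suitable $n^*\in X_1^\perp$. If $x\in X_1$, take $n$ with $2t_nk(x)-h(x)>t_n^2$, and let $b:=p_{2n-1}$ and $n^*:=2t_nk-h$. Second, for all $x^*\in X^*$ and $\varepsilon>0$,
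\begin{equation}\label{e:inside}
\forall x\in C\quad\exists\,b\in D\cap(x+\varepsilon U_X):\quad\scal{x-b}{Sb-x^*}\geq0.
\end{equation}
If $x\in D$, take $b:=x$. Otherwise use Proposition~\ref{p:key}(iii).

Let $A$ be any maximally monotone extension of the monotone operator $S+N_C$.

(i): Clearly $D\subseteq\dom A$. Let $(x,x^*)\in\gra A$. This pair is monotonically related to $(b,Sb+\mu n^*)$ for all $b\in D$, $n^*\in N_C(b)$ and $\mu\geq0$. So $x\in C$ by \eqref{e:outside}, and then $x\in D$ by Proposition~\ref{p:key}(iii). Hence $\dom A=D$, which is convex.

(ii): Let $U:=\menge{x\in X}{k(x)<0}$ and $H:=\menge{x\in X}{k(x)\leq-1}$. Then $z\in H\subseteq U$. Since $\overline D=C$, the set $D$ meets $\inte H$.

Take $(x,x^*)\in\gra A$ with $x\in U$. By \eqref{e:hpos}, the point $w:=(1-t)x+tz$ lies in $C$ for all small $t\in\left]0,1\right[$. By \eqref{e:inside}, there is $b\in D$ with $\|b-w\|<t$ and
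\[
0\leq\scal{w-b}{Sb-x^*}=(1-t)\scal{x-b}{Sb-x^*}+t\scal{z-b}{Sb-x^*}.
\]
The first term on the right is nonpositive because $A$ is monotone. Thus Proposition~\ref{p:key}(ii) gives
\[
\scal{z-b}{x^*}\leq\scal{z-b}{Sb}\leq0.
\]
As $t\to0$ we have $b\longrightarrow x$, and so $\scal{z-x}{x^*}\leq0$.

Consequently $(z,0)$ is monotonically related to $\gra A\cap(U\times X^*)$. Since $z\in H\subseteq U$, it is also monotonically related to $\gra(A+N_H)$. But $z\notin\dom A$, and both assertions follow.

(iii): Let $(x,x^*)\in X\times X^*$. For $b\in D$, $n^*\in N_C(b)$ and $b^*\in Bb$,
\[
F_{A+B}(x,x^*)-\scal{x}{x^*}\geq\scal{x-b}{Sb-x^*}+\scal{x-b}{n^*}+\scal{x-b}{b^*}.
\]
If $x\notin C$, the right side is unbounded above by \eqref{e:outside}. If $x\in C$, take $n^*=0$ and let $b\longrightarrow x$ through points given by \eqref{e:inside}. The first term is then nonnegative, and the last tends to $0$ by Fact~\ref{f:locbd}. In both cases $F_{A+B}(x,x^*)\geq\scal{x}{x^*}$. So $A+B$ is maximally monotone by Fact~\ref{f:Voisei}, and $A$ is regular by Fact~\ref{f:regular}.
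\end{proof}

\begin{corollary}[Reflexivity]\label{c:refl}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is reflexive.
\item Every maximally monotone operator on $X$ with convex domain is of type (FPV).
\item Every regular maximally monotone operator on $X$ is of type (FPV).
\item $A+B$ is maximally monotone whenever $A$ and $B$ are maximally monotone, have convex domains, and satisfy \eqref{e:CQ}.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:Rock} and Fact~\ref{f:SVV} show that (i) implies the other three statements. If (i) fails, then all three fail by Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
In no nonreflexive space can type (FPV) be removed from Fact~\ref{f:BY}, or closedness from Voisei's theorem on operators with closed convex domains. Yao \cite{Yao3} proved that an operator of type (FPV) has a maximally monotone sum with every maximally monotone operator of full domain. By Theorem~\ref{t:main}(ii) and (iii), this property does not characterize type (FPV).
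\end{remark}

\section{Operators with linear domain}\label{s:linear}

Since maximally monotone linear relations are of type (FPV), one may still hope for a positive result when the domain is a linear subspace. We now rule this out. The same construction separates \eqref{e:CQ} from the Attouch--Br\'ezis qualification, which asks that $\bigcup_{\lambda>0}\lambda\left[\dom A-\dom B\right]$ be a closed subspace.

Let $E:=c_0\times\RR$, $Y:=c_0(\NN\times\NN)$ and $X:=E\times Y$, all with the maximum norm. Thus $X$ is isometric to $c_0$. We write $x=((x_n)_{n\in\NN},\tau(x))$ for the elements of $E$, and we also regard $\tau$ as a functional on $X$. Let $\mathcal H$ be the Hilbert space of sequences with inner product $(\zeta\,|\,\zeta'):=\sum_n5^{-n}\zeta_n\zeta_n'$ and norm $|\cdot|_{\mathcal H}$. Define bounded linear maps $\Lambda\colon E\to\mathcal H$, $\sigma\colon Y^*\to\ell^1\subseteq\mathcal H$ and $G\colon Y^*\to Y$ by
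\[
(\Lambda x)_n:=nx_n,\qquad(\sigma v^*)_n:=\sum_iv^*_{n,i},\qquad
(Gv^*)_{n,i}:=5^{-n}\Big(v^*_{n,i}+2\sum_{l>i}v^*_{n,l}\Big).
\]
The map $\sigma$ is onto $\ell^1$, and $E_0:=\menge{x\in E}{\Lambda x\in\ell^1}$ is a dense subspace of $E$.

The triangular map $G$, and the idea of excluding points through the summability of $\sigma v^*$, are taken from Yang \cite{Yang} and Bo\c{t} \cite{Bot}. There the row sums follow a curve. Here they depend linearly on a point of $E_0$, and all the nonlinearity is placed in the operator $T_\alpha$ below.

\begin{lemma}\label{l:G}
For all $v^*,w^*\in Y^*$,
\begin{equation}\label{e:G}
\scal{Gv^*}{w^*}+\scal{Gw^*}{v^*}=2(\sigma v^*\,|\,\sigma w^*).
\end{equation}
No nonzero element of $Y$ annihilates $\ker\sigma$, and $G(\ker\sigma)$ is dense in $Y$.
\end{lemma}

\begin{proof}
Identity \eqref{e:G} follows by expanding the absolutely convergent sums. An element of $Y$ that annihilates $\ker\sigma$ is constant on each row, and hence is zero.

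Let $g^*\in Y^*$ annihilate $G(\ker\sigma)$. By \eqref{e:G}, $Gg^*$ annihilates $\ker\sigma$, so $Gg^*=0$. Subtracting consecutive coordinates gives $g^*_{n,i}+g^*_{n,i+1}=0$. Since $g^*$ is summable, $g^*=0$.
\end{proof}

Fix $\alpha\in\{0,1\}$. On $E$ consider the differentiable convex functions
\[
\ell_0(x):=\big(\max\{|\tau(x)|-\alpha,0\}\big)^2,\qquad
\ell_n(x):=\tfrac1n-nx_n\quad(n\in\NN),
\]
and their supremum $\Phi:=\sup_{n\geq0}\ell_n$. Call $n$ \emph{active} at $x$ if $\ell_n(x)=\Phi(x)$.

Let $x\in E_0$. Then $\ell_n(x)\longrightarrow0$. Also $\ell_n(x)>0$ for some $n\geq1$, because $\sum_n1/n$ diverges. Hence $0<\Phi(x)<+\infty$, the active indices form a nonempty finite set, and the other values $\ell_n(x)$ are bounded away from $\Phi(x)$. We define
\[
T_\alpha x:=\conv\menge{\nabla\ell_n(x)}{n\text{ is active at }x}\quad\text{for $x\in E_0$},
\]
and $T_\alpha x:=\varnothing$ otherwise. The values of $T_\alpha$ are subgradients of $\Phi$. So $T_\alpha$ is monotone, and $\dom T_\alpha=E_0$.

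\begin{lemma}\label{l:T}
Let $(x,x^*)\in E\times E^*$. If $\alpha=0$, let $V$ be any neighbourhood of $x$; if $\alpha=1$, let $V:=E$. Suppose that $\delta\geq0$ and
\[
\scal{x-a}{x^*-a^*}\geq\delta,\quad\forall(a,a^*)\in\gra T_\alpha\cap(V\times E^*).
\]
Then $\delta=0$. If moreover $x\in E_0$, then $x^*\in T_\alpha x$.
\end{lemma}

\begin{proof}
For $N\in\NN$ and $t\in\RR$ let $a_{N,t}:=((x_1,\ldots,x_N,0,0,\ldots),t)\in E_0$. Note that $\ell_n(a_{N,t})=1/n$ for $n>N$.

\emph{Case 1}: $\Phi(x)\in\left]0,+\infty\right]$.
Take $a:=a_{N,\tau(x)}$. For large $N$ we have $a\in V$, and all indices active at $a$ are at most $N$. Every $a^*\in T_\alpha a$ then vanishes at $x-a$. Hence $\delta\leq\scal{x-a}{x^*}$, which tends to $0$ as $N\to\infty$.

\emph{Case 2}: $\Phi(x)=0$.
Then $|\tau(x)|\leq\alpha$ and $\ell_n(x)\leq0$ for all $n$. Let $t^*$ be the last coordinate of $x^*$, and let $\varepsilon>0$ be small. Choose $t=\pm(\alpha+\varepsilon)$ so that $(\tau(x)-t)t^*\leq0$. For large $N$, the point $a_{N,t}$ lies in $V$ and its only active index is $0$. So $T_\alpha a_{N,t}=\{\pm2\varepsilon\tau\}$, with the sign of $t$. Letting $N\to\infty$ gives $\delta\leq2\varepsilon(2\alpha+\varepsilon)$.

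In both cases $\delta=0$. Now let $x,d\in E_0$. As $\varepsilon\to0^+$, we have $\ell_n(x+\varepsilon d)\longrightarrow\ell_n(x)$ uniformly in $n$. So for small $\varepsilon>0$, any index $n$ that is active at $x+\varepsilon d$ is active at $x$. For such $n$ the hypothesis gives $\scal{d}{x^*}\leq\scal{d}{\nabla\ell_n(x+\varepsilon d)}$. In the limit,
\[
\scal{d}{x^*}\leq\max_{a^*\in T_\alpha x}\scal{d}{a^*}.
\]
By density this holds for all $d\in E$. Since $T_\alpha x$ is compact and convex, $x^*\in T_\alpha x$.
\end{proof}

Let $\Lambda^*\colon\mathcal H\to E^*$ be the adjoint of $\Lambda$, and put $P:=\Lambda^*\Lambda$. Define $A_\alpha\colon X\To X^*$ by
\begin{equation}\label{e:A}
\gra A_\alpha:=\menge{\big((a,-Gw^*),(Pa+a^*,w^*)\big)}{a^*\in T_\alpha a,\ w^*\in Y^*,\ \sigma w^*=\Lambda a}.
\end{equation}

\begin{theorem}[Linear domain]\label{t:linear}
The operators $A_0$ and $A_1$ are maximally monotone, and their common domain is a dense linear subspace of $X\cong c_0$. Moreover:
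\begin{enumerate}
\item $A_1$ is neither of type (FPV) nor regular. Its sum with the rank-one operator $x\mapsto\tau(x)\tau$ is not maximally monotone.
\item $A_0$ is of type (FPV), and $A_0+B$ is maximally monotone for every maximally monotone $B$ with $\inte\dom B\neq\varnothing$. However, $A_0+N_{\ker\tau}$ is not maximally monotone, although $\dom A_0-\ker\tau=X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The domain of $A_\alpha$ is the linear subspace
\[
\menge{(a,-Gw^*)}{a\in E_0,\ \sigma w^*=\Lambda a}.
\]
By Lemma~\ref{l:G}, its fibre over each $a\in E_0$ is dense in $Y$. So the domain is dense in $X$. When we pair the differences of two points of \eqref{e:A}, the contributions of $P$ and $G$ cancel by \eqref{e:G}. Thus $A_\alpha$ is monotone, because $T_\alpha$ is.

Let $(x,v)\in X$, let $V$ be as in Lemma~\ref{l:T}, and let $\rho>0$. Suppose that $((x,v),(x^*,v^*))$ is monotonically related to the part of $\gra A_\alpha$ lying over $V\times(v+\rho U_Y)$. This means that
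\begin{equation}\label{e:rel}
\scal{x-a}{x^*-Pa-a^*}+\scal{v+Gw^*}{v^*-w^*}\geq0
\end{equation}
whenever $a\in V$, $a^*\in T_\alpha a$, $\sigma w^*=\Lambda a$ and $\|v+Gw^*\|<\rho$. We show that the pair belongs to $\gra A_\alpha$.

Fix one admissible triple $(a,a^*,w^*)$ with $\|v+Gw^*\|<\rho/2$. We may replace $w^*$ by $w^*+u^*$ for any $u^*\in\ker\sigma$ with $\|Gu^*\|<\rho/2$. By \eqref{e:G}, this changes the left side of \eqref{e:rel} by $-\scal{v+Gv^*}{u^*}$. Hence $|\scal{v+Gv^*}{u^*}|$ is at most a constant multiple of $\|Gu^*\|$ on $\ker\sigma$. The Hahn--Banach theorem yields $g^*\in Y^*$ with
\[
\scal{v+Gv^*}{u^*}=\scal{Gu^*}{g^*}=-\scal{Gg^*}{u^*},\quad\forall u^*\in\ker\sigma.
\]
By Lemma~\ref{l:G}, $v=-G(v^*+g^*)$. Put
\[
\zeta:=\sigma(v^*+g^*)-\Lambda x\in\mathcal H,\qquad\widetilde x^*:=x^*-Px-2\Lambda^*\zeta.
\]
For every admissible triple, \eqref{e:G} now gives
\[
\scal{v+Gw^*}{v^*-w^*}=-|\zeta+\Lambda(x-a)|_{\mathcal H}^2-\scal{v+Gw^*}{g^*}.
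\]
So \eqref{e:rel} reads
\[
\scal{x-a}{\widetilde x^*-a^*}\geq|\zeta|_{\mathcal H}^2+\scal{v+Gw^*}{g^*}.
\]
For fixed $a$, the admissible vectors $v+Gw^*$ are dense in $\rho U_Y$. Hence Lemma~\ref{l:T} applies to $(x,\widetilde x^*)$ with $\delta:=|\zeta|_{\mathcal H}^2+\rho\|g^*\|$. It follows that $\zeta=0$ and $g^*=0$. Thus $v=-Gv^*$ and $\Lambda x=\sigma v^*\in\ell^1$, so $x\in E_0$. The second part of Lemma~\ref{l:T} gives $x^*-Px\in T_\alpha x$, and the pair belongs to $\gra A_\alpha$.

This proves that both operators are maximally monotone and that $A_0$ is of type (FPV).

Next let $z:=((2/n)_{n\in\NN},0)\in E$. Then $z\notin E_0$, $|\Lambda z|_{\mathcal H}=1$, and $\ell_n(z)\leq-1$ for all $n\geq1$. Consider the pair
\[
\pi:=\big((z,0),(-Pz,0)\big),
\]
whose first component is not in $\dom A_\alpha$. For $\pi$ and an arbitrary point of \eqref{e:A}, the left side of \eqref{e:rel} equals
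\[
\Gamma:=\scal{z-a}{-Pz-Pa-a^*}-|\Lambda a|_{\mathcal H}^2=\scal{a-z}{a^*}-1.
\]
If $n\geq1$ is active at $a$, then $\scal{a-z}{\nabla\ell_n(a)}=\Phi(a)-\ell_n(z)\geq1$. If $0$ is active at $a$, then $\ell_0(a)=\Phi(a)>0$, so $|\tau(a)|>\alpha$; in this case $\scal{a-z}{\nabla\ell_0(a)}\geq0$. Therefore
\begin{equation}\label{e:Gamma}
\Gamma\geq-1\ \text{always},\qquad\Gamma\geq0\ \text{if $|\tau(a)|\leq\alpha$}.
\end{equation}

(i): Let $\alpha=1$. By \eqref{e:Gamma}, $\pi$ is monotonically related to the part of $\gra A_1$ over the open convex set $\{|\tau|<1\}$. So $A_1$ is not of type (FPV). Also $\Gamma\geq-|\tau(a)|\geq-\|(z,0)-(a,-Gw^*)\|$, whereas $A_1(z,0)=\varnothing$. So $A_1$ is not regular. Finally, $\Gamma+\tau(a)^2\geq0$. Hence $\pi$ is monotonically related to the graph of the sum of $A_1$ and $x\mapsto\tau(x)\tau$, and this sum is not maximally monotone.

(ii): Since $\dom A_0$ is dense and convex, the statement about $A_0+B$ follows from Fact~\ref{f:BY}. The subspace $\dom A_0$ is not contained in $\ker\tau$, so $\dom A_0-\ker\tau=X$. Since $\tau(z)=0$, \eqref{e:Gamma} shows that $\pi$ is monotonically related to $\gra(A_0+N_{\ker\tau})$. This sum is therefore not maximally monotone.
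\end{proof}

\begin{remark}
In the terminology of Verona and Verona \cite[Definitions~2.7]{VV2}, the operator $A_0$ is $\mathcal C_0$-maximal but not $\mathcal C_1$-maximal. These two classes are therefore different. The example also shows that \eqref{e:CQ} cannot be replaced by the Attouch--Br\'ezis qualification in Fact~\ref{f:BY}, even when $B$ is the normal cone operator of a closed hyperplane.
\end{remark}

Theorem~\ref{t:main} covers all nonreflexive spaces, whereas our proof of Theorem~\ref{t:linear} uses the structure of $c_0$. We do not know whether this restriction is needed.

\begin{problem}
Does every nonreflexive Banach space carry a maximally monotone operator whose domain is a linear subspace and which is not of type (FPV)?
\end{problem}

\end{document}
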